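# $p$-adic $L$-functions via first Fourier coefficients: the case of $\mathrm{GL}_2\times\mathrm{GU}(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a CM extension $E$ of a totally real field $F$, Disegni constructed a $p$-adic $L$-function on Hida families for $\mathrm{GL}_{2/F}\times\mathrm{Res}_{E/F}\mathrm{GL}_1$, with no hypothesis on the splitting of $p$. We give a short proof of his theorem. Up to finitely many Euler factors, the function is the first Fourier coefficient of a Hecke projection of an ordinary cuspform, whose $q$-expansion is a limit of explicit finite sums. The proof also shows that the function has no pole at any classical point.

**Contents.** 1. Introduction. 2. Modular forms and Hida families. 3. Theta–Eisenstein family. 4. Zeta integrals.

## 1. Introduction

This paper gives a second construction of the $p$-adic Rankin–Selberg $L$-function of [Di23, Theorem A]. The original one divides a family of global Waldspurger integrals by families of local ones, which are defined using the local Langlands correspondence in families. Here we choose test vectors whose local integrals at the ramified places are constant. All that remains to be interpolated is one $q$-expansion and finitely many local factors.

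### 1.1. Statement of the main result

Let $F$ be totally real of degree $d$, with adèle ring $\mathbf A$. Let $E/F$ be a CM quadratic extension with character $\eta$, and let $p$ be a prime. Put $\mathrm G=\mathrm{GL}_{2/F}$ and $\mathrm H=\mathrm{Res}_{E/F}\mathrm{GL}_1$.

**1.1.1. $p$-adic automorphic representations.** We choose an arbitrary embedding $\iota\colon\overline{\mathbf Q}_p\hookrightarrow\mathbf C$ and suppress it from the notation. Each real place $\tau$ of $F$ then induces a place $v\mid p$, and we write $\tau\mid v$.

Let $\underline w=(w_0,(w_\tau))$ and $\underline l=(l_0,(l_\tau))$ be tuples of integers, each of constant parity, with $w_\tau\ge2$. A cuspidal representation $\pi$ of $\mathrm G(\mathbf A)$ has weight $\underline w$ if each $\pi_\tau$ is the discrete series of weight $w_\tau$ and central character $t^{w_0}$. A Hecke character $\chi$ of $E$ has weight $\underline l$ if $\chi_\tau(t)=t^{(l_0+l_\tau)/2}\bar t^{(l_0-l_\tau)/2}$. Writing $\omega_\pi$ for the central character, put
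$$\omega=\omega_\pi\cdot\chi|_{\mathbf A^\times},\qquad k_0=w_0+l_0 .$$

The Galois representation $V_\pi$ is normalised by $L(V_{\pi,v},s)=L(s+\frac12,\pi_v)$. If $\pi$ is (nearly) ordinary, then $V_{\pi,v}$ has a distinguished line $V^+_{\pi,v}$ for each $v\mid p$. Its Weil–Deligne character is $\alpha_v|\cdot|$, where $\alpha_v$ is the Hecke eigencharacter recalled in §2.2.

**1.1.2. $L$-values.** Global $L$-functions include their archimedean factors, and superscripts denote omitted places. With $\boldsymbol\pi=3.14\ldots$, put
$$\mathscr L(V_{(\pi,\chi)},0)=\frac{\zeta_F(2)\,L(\frac12,\pi_E\otimes\chi)}{\boldsymbol\pi^{d}\,L(1,\eta)\,L(1,\pi,\mathrm{ad})},$$
and let $\mathscr L_v$ be its Euler factor at a finite place $v$.

**1.1.3. Interpolation factors.** Let $\psi$ be the standard character of $F\backslash\mathbf A$, with $\psi_\tau(x)=e^{2\boldsymbol\pi ix}$. For a character $\beta$ of a non-archimedean local field, let
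$$\gamma(\beta,\psi)=\varepsilon(\beta,\psi,dx)\,L(\beta^{-1}|\cdot|)/L(\beta)$$
as in [Ta79], where $dx$ gives volume $1$ to the integers. For $v\mid p$, define
$$\gamma_v(\chi)=\prod_{\tilde v\mid v}\gamma\big(\chi_{\tilde v}\cdot(\alpha_v|\cdot|)\circ N_{E/F},\ \bar\psi_v\circ\mathrm{Tr}_{E/F}\big),\qquad \gamma_v^{\rm ad}=\gamma(\alpha_v^2\omega_{\pi,v}^{-1}|\cdot|^2,\bar\psi_v),$$
where $\tilde v$ runs over places of $E$. These are the gamma factors of $V_{\pi,v}^+\otimes V_\chi$ and of $\mathrm{ad}(V_{\pi,v})(1)^{++}$ in [Di23]. Put
$$e_{p\infty}(V_{(\pi,\chi)})=i^{k_0d}\prod_{v\mid p}\frac{\gamma_v^{\rm ad}}{\gamma_v(\chi)}\,\mathscr L_v^{-1}.\tag{1.1}$$

**1.1.4. Hida families.** Fix any tame levels for $\mathrm G$ and $\mathrm H$. Let $\mathbf T_{\rm G}$ be the ordinary spherical cuspidal Hecke algebra over $\mathbf Z_p$, and let $\Gamma_{\rm H}$ be the $p^\infty$-ray class group of $E$, of those levels. A *Hida family* $\mathscr X$ is an irreducible component of
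$$\mathrm{Spec}\,\big(\mathbf T_{\rm G}\hat\otimes\mathbf Z_p[[\Gamma_{\rm H}]]\big)[1/p].$$
We write $\mathscr K(\mathscr X)$ for its function field.

A geometric point $z$ of the classical locus $\mathscr X^{\rm cl}$ determines a pair $(\pi,\chi)$ with $\pi$ ordinary. The self-dual locus $\mathscr X^{\rm sd}$ is cut out by $\omega=\mathbf 1$. Finally, $\mathscr X^{\rm cl,wt}\subset\mathscr X^{\rm cl}$ is defined by
$$|l_\tau|+|k_0|\le w_\tau-2\quad\text{for all }\tau.\tag{1.2}$$

**1.1.5. Main theorem.**

**Theorem A.** *Let $\mathscr X$ be a Hida family with $\mathscr X^{\rm sd}\neq\emptyset$. There is a function $\mathscr L_p(\mathscr V)\in\mathscr K(\mathscr X)$, regular at every point of $\mathscr X^{\rm cl}$, such that*
$$\mathscr L_p(\mathscr V)(z)=e_{p\infty}(V_{(\pi,\chi)})\cdot\mathscr L(V_{(\pi,\chi)},0)\tag{1.3}$$
*for every $\iota$ and every $z\in\mathscr X^{\rm cl,wt}(\overline{\mathbf Q}_p)$. It is the only meromorphic function satisfying (1.3) away from its polar locus.*

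In [Di23], poles are excluded only at the self-dual points of $\mathscr X^{\rm cl,wt}$. Their absence on all of $\mathscr X^{\rm cl,wt}$ is stated there as an expectation.

**Remark 1.1 (normalisations).** Two conventions in (1.1) need comment.

First, [Di23] does not specify the Haar measures in the $\varepsilon$-factors, and we have had to do so.

Secondly, [Di23] has $\psi$ where we have $\bar\psi$. The formulas agree if the $\varepsilon$-factors there are formed with the Fourier kernel $\psi(-xy)$. With the kernel $\psi(xy)$ of [Ta79], they differ by $\omega_p(-1)=(-1)^{k_0d}$, and the printed $i^{k_0d}$ must be corrected to $i^{-k_0d}$. This sign is trivial at self-dual points.

Remark 4.3 shows that both choices are forced whenever they make a difference.

**1.1.6. Previous related work.** The general strategy, including the use of the ordinary projector to remove non-holomorphic terms, is Hida's [Hi88, Hi91]. A referee's suggestion to approach Theorem A through $\mathrm{GL}_2\times\mathrm{GL}_2$ is recorded in [Di23, §1.2].

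The closest constructions are over $\mathbf Q$. Chen and Hsieh [CH20] treat two Hida families, using Jacquet's integrals and the rigidity of local types [FO12]. Loeffler [Lo23] and Hao–Loeffler [HL24] use depleted forms to drop ordinarity for the second factor, and omit the bad Euler factors; see also [BL20, Appendix B].

Computing integrals at $p$ by local functional equations is a known technique (see for instance [Hs21]). So is removing poles by the global functional equation, as in [Sc88].

### 1.2. Idea of proof and organisation of the paper

For each classical point we multiply a theta series by an Eisenstein series, and take the ordinary projection $h$ of the product. We study the first Fourier coefficient of the $\pi$-component of $h$, which has two descriptions.

On the one hand, it is a finite linear combination of Fourier coefficients of $h$, because a single Hecke operator cuts out $\pi$ along the family (§2). Those coefficients are limits of finite sums that visibly vary in the family (§3).

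On the other hand, it is the pairing of $h$ with a vector whose Kirillov function at each ramified place away from $p$ is $\mathbf 1_{\mathscr O_v^\times}$. Hence it is a Rankin–Selberg integral, whose factors at those places are constants (§4).

We rely on the complex theory of $\mathrm{GL}_2$, on the rationality of $\zeta_F(-1)/\boldsymbol\pi^d$ and $L(0,\eta)$, and on the two basic theorems about Hida families stated in §2.3. We do not use families of Whittaker models, the Tunnell–Saito theorem, $\Lambda$-adic forms and their pairings, holomorphic projection, or Shimura's algebraicity theorem.

## 2. Modular forms and Hida families

### 2.1. Notation and preliminaries

Let $P\supset N$ be the upper triangular and upper unipotent subgroups of $\mathrm G$, and put
$$\mathbf a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad \mathbf n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad J=\begin{pmatrix}&-1\\1&\end{pmatrix}.$$
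At a finite place, $\mathscr O_v,\varpi_v,q_v,\mathfrak d_v$ are the integers, a uniformiser, the residue cardinality and the different. The group $K_1(\mathfrak n)$ consists of the invertible integral matrices with bottom row $\equiv(0,1)\bmod\mathfrak n$. For $y$ in $F$, $F_p$ or $F_\infty$, we write $y^n=\prod_\tau\tau(y)^{n_\tau}$.

We give volume $1$ to $\mathscr O_v$, $\mathscr O_v^\times$, $\mathrm{GL}_2(\mathscr O_v)$ and $\mathrm{SO}_2(\mathbf R)$, and use $dx$ and $dy/|y|$ at real places. On $\mathbf A$ we use $|D_F|^{-1/2}\prod dx_v$. On $\mathrm{PGL}_2$ we use $|y|^{-1}dx\,d^\times y\,dk$ in the coordinates $\mathbf n(x)\mathbf a(y)k$.

We recall three facts from [JL70]. Let $\Pi$ be an irreducible generic representation of $\mathrm G(F_v)$, with $v$ finite.

- A vector $W$ in the $\psi_v$-Whittaker model is determined by its *Kirillov function* $W(\mathbf a(y))$. Every function in $C_c^\infty(F_v^\times)$ occurs, and these vectors are killed by all $N(F_v)$-invariant functionals.
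- If $\Pi$ has a unitary twist, the invariant pairing with the $\bar\psi_v$-model of $\Pi^\vee$ is the convergent integral $\langle W',W\rangle_v=\int W'W(\mathbf a(y))\,d^\times y$. This also holds at real places.
- For every character $\beta$, in the sense of meromorphic continuation,
$$\int W(\mathbf a(y)J)\beta(y)|y|^{s-\frac12}d^\times y=\gamma(s,\Pi\otimes\beta,\psi_v)^{-1}\int W(\mathbf a(y))(\omega_\Pi\beta)^{-1}(y)|y|^{\frac12-s}d^\times y.\tag{2.1}$$

### 2.2. Modular forms and their $q$-expansions

Put $m_\tau=(w_\tau+w_0-2)/2$. Let $h$ be a nearly holomorphic form of weight $\underline w$ on $\mathrm G(F)\backslash\mathrm G(\mathbf A)$. Such forms of given level and bounded degree span a finite-dimensional space [Sh00, §14].

The Whittaker function $W_h(\mathbf a(y))$ vanishes unless $y_\infty$ is totally positive. In that case
$$W_h(\mathbf a(y))=|y|\,y_\infty^{m}\,y_p^{-m}\,\mathbf e(y)\,c_h(y),\qquad \mathbf e(y)=e^{-2\boldsymbol\pi\sum y_\tau},$$
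where $c_h(y)$ is a polynomial in the $Y_\tau=(4\boldsymbol\pi y_\tau)^{-1}$ whose coefficients depend only on the finite part of $y$.

Call a form *semicuspidal* if its constant term vanishes at all $g$ with $g_p\in P(F_p)$. By strong approximation, a semicuspidal $h$ is determined by the $c_h(y)$, and it is holomorphic if they are all constant polynomials.

Forms of tame level $\mathfrak n$ are those fixed by $K_1(\mathfrak n)$ away from $p$ and by $N(\mathscr O_p)$. They are acted on by the usual operators $T_v$ for $v\nmid p$, and by
$$U_u=u^m\sum_{b\in\mathscr O_p/u}\mathbf n(b)\mathbf a(u)\qquad(u\in\mathscr O_p\cap F_p^\times).$$
If $h$ has central character $\omega_\pi$ and $v\nmid \mathfrak np\mathfrak d$, then
$$\begin{aligned}c_{U_uh}(y)&=\mathbf 1_{\mathfrak d_p^{-1}}(y_p)\,c_h(yu),\\ c_{T_vh}(y)&=\mathbf 1_{\mathscr O_v}(y_v)\big(c_h(y\varpi_v)+q_v\omega_\pi(\varpi_v)c_h(y/\varpi_v)\big).\end{aligned}\tag{2.2}$$
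A form is *ordinary* if it is a sum of generalised $U_p$-eigenvectors whose eigenvalues are $p$-adic units.

Let $\pi$ be ordinary and $v\mid p$. Then $\pi_v$ is the generic constituent of the normalised induction of $(\alpha_v|\cdot|^{1/2},\omega_{\pi,v}\alpha_v^{-1}|\cdot|^{-1/2})$. Its ordinary vectors form the line spanned by
$$W_v^\circ(\mathbf a(y))=\alpha_v(y)|y|\mathbf 1_{\mathfrak d_v^{-1}}(y).$$
On the product of these lines, $U_u$ acts by the unit $\alpha^\circ(u)=u^m\alpha(u)$. Thus $\mathrm{ord}_p\,\alpha_v(p)=-\sum_{\tau\mid v}m_\tau$. Likewise, a Hecke character $\beta$ of infinity type $y^n$ has $\mathrm{ord}_p\,\beta_v(p)=-\sum_{\tau\mid v}n_\tau$.

It follows that the character defining $\gamma_v^{\rm ad}$ has valuation $-\sum_{\tau\mid v}w_\tau$ at $p$. It is therefore neither $\mathbf 1$ nor $|\cdot|$, and $\gamma_v^{\rm ad}\ne0,\infty$. For the characters defining $\gamma_v(\chi)$, the valuation is a sum of terms $-(w_\tau+k_0\pm l_\tau)/2$. Hence, under (1.2), $\gamma_v(\chi)^{-1}$ is finite, and it is nonzero if $k_0>0$.

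**Lemma 2.1.** *An ordinary, holomorphic, semicuspidal form $h$ of weight $\underline w$ and central character $\omega_\pi$ is cuspidal.*

*Proof.* By holomorphy, the constant term of $h$ is a finite sum of functions $h_\beta$ with $h_\beta(\mathbf a(y)g)=\beta(y)h_\beta(g)$, where $\beta$ is a Hecke character of infinity type $y^{m+1}$. Fix $g$ away from $p$. As a function of $g_p$, $h_\beta$ lies in the $P(F_p)$-module of those elements of a principal series that vanish at $1$.

The Bruhat decomposition filters the Jacquet module of this space by lines, indexed by the non-empty sets $T$ of places above $p$. On the line indexed by $T$, the operator $U_p=p^{m+1}\mathbf a(p)$ acts by
$$p^{m+1}\prod_{v\notin T}\beta_v(p)\prod_{v\in T}|p|_v\,\omega_{\pi,v}\beta_v^{-1}(p).$$
This has valuation $\sum_{v\in T}\sum_{\tau\mid v}(w_\tau-1)>0$. So the ordinary vector $h_\beta$ maps to zero in the Jacquet module, which means that a power of $U_p$ kills it. Hence $h_\beta=0$. ∎

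### 2.3. Hida families

Let $\Gamma$ be the product of the $\mathfrak np^\infty$-ray class group of $F$ with $\mathscr O_p^\times$, and let $\Lambda=\mathbf Z_p[[\Gamma]]$. An element $(a,u)$ acts on forms by $a_p^{w_0}U_u$ times central translation by $a$.

A character $\kappa$ of $\Gamma$ is *classical* of weight $\underline w$ if it is $a_p^{w_0}u^m$ times a character of finite order. Let $S_\kappa^{\rm ord}(\mathfrak n)$ be the $\kappa$-eigenspace in the ordinary holomorphic cuspforms of weight $\underline w$ and tame level $\mathfrak n$. We use the following two theorems.

**(H1) Control** [Hi89a, Theorem 2.4; Hi91, §3]. The ordinary Hecke algebra $\mathbf h(\mathfrak n)$, generated over $\Lambda$ by all the $T_v$ and $U_u$, is finite and torsion-free over $\Lambda$. For classical $\kappa$, the algebra $\mathbf h(\mathfrak n)\otimes_{\Lambda,\kappa}\overline{\mathbf Q}_p$ acts faithfully on $S_\kappa^{\rm ord}(\mathfrak n)$.

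**(H2) Galois representations** [Wi88, Hi89b]; for this formulation see [Di22, Proposition 3.2.4]. On an open subset containing all the classical points, a Hida family for $\mathrm G$ carries a rank-$2$ vector bundle $\mathscr V_{\rm G}$ with a continuous Galois action, whose classical fibres are the $V_\pi$. For $v\nmid p$, $V_{\pi,v}$ corresponds to $\pi_v$ under the local Langlands correspondence [Ca86, Ta89].

Now fix $\mathscr X=\mathrm{Spec}\,R[1/p]$ as in Theorem A, where the compact domain $R$ is the image of $\mathbf T_{\rm G}\hat\otimes\mathbf Z_p[[\Gamma_{\rm H}]]$. Let $S$ be the set of finite places $v\nmid p$ that divide $D_E$ or at which one of the tame levels is not standard maximal. Put $\Sigma=S\cup\{v\mid p\infty\}$.

The tame levels bound the conductors of $\pi_v$ and $\chi_v$ for $v\in S$. Fix $\mathfrak n=\prod_{v\in S}\varpi_v^{n_v}$, with the $n_v$ large in terms of these bounds (see §3.1). Let $\mathbf T=\mathbf T(\mathfrak n)\subset\mathbf h(\mathfrak n)$ be the $\Lambda$-subalgebra generated by the $U_u$ and the $T_v$ with $v\notin\Sigma$. Hecke eigenvalues define a homomorphism $\lambda\colon\mathbf T\to R$.

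The character $\alpha^\circ$, and the characters $\omega_\pi$ and $\chi$ away from $p\infty$, are specialisations of $R^\times$-valued characters, which we denote by the same symbols. For $v\nmid p$, the restriction of $\omega$ to $\mathscr O_v^\times$ has finite order and is trivial at a point of $\mathscr X^{\rm sd}$. Hence
$$\omega\text{ is unramified away from }p.\tag{2.3}$$
This is our only use of the self-dual locus.

By (H1), $\mathscr X$ is finite and surjective over a component $\mathfrak C$ of $\mathrm{Spec}\,\mathbf Z_p[[\Gamma\times\Gamma_{\rm H}]][1/p]$. Characters of finite order are dense in $\mathfrak C$, and they have weights $\underline w=(0,2)$, $\underline l=0$. Therefore
$$\text{the points of }\mathscr X^{\rm cl,wt}\text{ with }k_0=0\text{ are Zariski dense in }\mathscr X.\tag{2.4}$$

The next two lemmas are well known (cf. [FO12, Sa17, Hi88]); we include their proofs.

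**Lemma 2.2.** *Let $v\nmid p\infty$.*

1. *The conductor of $\pi_v$ is constant on the classical points of a Hida family for $\mathrm G$.*
2. *There are $P_v,P_v^{\rm ad}\in\mathscr K(\mathscr X)$, regular on $\mathscr X^{\rm cl}$, with values $L(\frac12,\pi_{E,v}\otimes\chi_v)^{-1}$ and $L(1,\pi_v,\mathrm{ad})^{-1}$ there.*
3. *For fixed $\iota$, the same holds on $\mathscr X_{\overline{\mathbf Q}_p}$ for $\varepsilon(\frac12,\pi_{E,v}\otimes\chi_v,\bar\psi_v\circ\mathrm{Tr})$.*

*Proof.* Grothendieck's monodromy theorem in families (see [Sa17]) gives a Weil–Deligne representation $(\rho,\mathcal N)$ on $\mathscr V_{\rm G}$, compatible with specialisation.

If $\mathcal N\neq0$, then $\mathrm{tr}\,\rho=\beta+\beta|\cdot|$ for a character $\beta$, and this identity specialises to every point. So $\mathcal N$ cannot vanish at a classical point, since $\pi_v$ would then be one-dimensional. Thus in all cases $\mathcal N$ has constant rank near the classical points.

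The same then holds for the monodromy on $\mathrm{ad}(\mathscr V_{\rm G})(1)$ and, over $E_{\tilde v}$, on $\mathscr V_{\rm G}\otimes\chi$. In each case the inertia group $I$ acts under $\rho$ through a finite quotient. So its character is constant, and $(\ker\mathcal N)^I$ is a vector bundle compatible with specialisation. This proves (1), and taking $\det(1-\mathrm{Fr})$ on that bundle proves (2).

For (3), let $(\rho,\mathcal N)$ be attached to $\mathscr V_{\rm G}\otimes\chi$ over $E_{\tilde v}$. Clifford theory gives
$$\rho=\bigoplus_j\mathrm{Ind}(\rho_j\otimes M_j).$$
Here $\rho_j$ is a constant representation, with finite image, of the Weil group of an unramified extension, and $M_j=\mathrm{Hom}_I(\rho_j,\rho)$ is unramified. By the formulas for induction and unramified twists [Ta79, §§3.4, 4.1], the $\varepsilon$-factor is a locally constant algebraic number times
$$\prod_j\det(\mathrm{Fr}\mid M_j)^{a_j}\cdot\det\big(-\mathrm{Fr}\mid\rho^I/(\ker\mathcal N)^I\big)$$
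for certain integers $a_j$. ∎

Write $h_\pi$ for the $\pi$-component of a cuspform $h$.

**Lemma 2.3.** *For each $z_0\in\mathscr X^{\rm cl}$ there are $t\in R\otimes_\Lambda\mathbf T$ and $\delta\in R$, with $\delta(z_0)\ne0$, such that*
$$t(z)\,h=\delta(z)\,h_\pi$$
*for every classical $z=(\pi,\chi)$ and every $h\in S^{\rm ord}_\kappa(\mathfrak n)$, where $\kappa=z\circ\lambda|_\Lambda$.*

*Proof.* We first show that $\mathbf T$ is unramified over $\Lambda$ at the image $x$ of $z_0$. The algebra $\mathbf T$ acts semisimply on each $S_\kappa^{\rm ord}(\mathfrak n)$, so it is reduced by (H1). Let $\mathfrak m$ be the tame conductor of $x$. By Lemma 2.2(1), every component through $x$ lies in $\mathrm{Spec}\,\mathbf T(\mathfrak m)$. Hence $\mathbf T_x=\mathbf T(\mathfrak m)_x$.

At level $\mathfrak m$, the eigenspace of $x$ is a line, by the theory of newforms. So by (H1), the fibre of $\mathbf h(\mathfrak m)_x$ over $\Lambda$ is the residue field of $x$. By Nakayama's lemma $\mathbf T(\mathfrak m)_x=\mathbf h(\mathfrak m)_x$, and this ring is unramified over $\Lambda$.

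Let $\mathfrak j$ be the kernel of $1\otimes\lambda\colon R\otimes_\Lambda\mathbf T\to R$. Then $\mathfrak j/\mathfrak j^2=R\otimes_{\mathbf T}\Omega_{\mathbf T/\Lambda}$ vanishes at $z_0$. By Nakayama's lemma again, there is a $t$ with $t\mathfrak j=0$ such that $\delta=(1\otimes\lambda)(t)$ is nonzero at $z_0$.

The operator $t(z)$ maps into the eigenspace of $z\circ\lambda$, which lies in $\pi$ by strong multiplicity one. Therefore $t(z)h=(t(z)h)_\pi=t(z)h_\pi=\delta(z)h_\pi$. ∎

## 3. Theta–Eisenstein family

Fix $\iota$ and a point $z=(\pi,\chi)$ of $\mathscr X^{\rm cl,wt}$. Put
$$\mu=\eta\omega^{-1},\qquad A_\tau=\frac{w_\tau-|l_\tau|+k_0}2,\qquad B_\tau=\frac{w_\tau-|l_\tau|-k_0}2-1 .$$
Condition (1.2) says exactly that these integers satisfy $A_\tau\ge1$ and $B_\tau\ge0$.

For finite $v$, let $g_v=\varepsilon(\eta_v,\psi_v,dx)$. This is a quadratic Gauss sum if $\eta_v$ is ramified, and it is $\pm$ a power of $q_v$ otherwise. In both cases $g_v^2\in\mathbf Q^\times$.

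### 3.1. Theta series

Let $\sigma$ be the automorphic induction of $\chi\cdot(\omega_\pi\circ N_{E/F})$ [JL70, §12]. If that character has the form $\beta\circ N_{E/F}$, we realise $\sigma$ by the Eisenstein series attached to $(\beta,\beta\eta)$. In all cases
$$\omega_\sigma\mu=\omega_\pi,\qquad L(s,\pi^\vee\times\sigma)=L(s,\pi_E\otimes\chi).$$

Let $\theta\in\sigma$ have Whittaker function $\prod_vW_{\theta,v}$, where $W_{\theta,v}$ is:

- for $v\notin\Sigma$, the spherical vector with value $1$ at $1$;
- for $v\in S$, the vector with Kirillov function $\mathbf 1_{\mathscr O_v^\times}$;
- for $v\mid p$, the vector with Kirillov function $\alpha_v\mathbf 1_{\mathscr O_v^\times}$;
- for $v=\tau$, the vector of lowest weight $|l_\tau|+1$, with Kirillov function $y^{m_\tau-B_\tau+1/2}e^{-2\boldsymbol\pi y}\mathbf 1_{y>0}$.

The form $\theta$ is semicuspidal, because its Kirillov functions at $p$ have compact support in $F_v^\times$. For totally positive $y_\infty$,
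$$W_\theta(\mathbf a(y))=|y|^{1/2}y_\infty^{m-B}\mathbf e(y)\,\alpha(y_p)\mathbf 1_{\mathscr O_p^\times}(y_p)\,c_1(y).\tag{3.1}$$
Here $c_1(y)=\mathbf 1_{\mathscr O_S^\times}(y_S)\sum_{\mathfrak a}\chi(\mathfrak a)\omega_\pi(N_{E/F}\mathfrak a)$, summed over the integral ideals of $E$ of norm $(y^\Sigma)$. Thus $c_1$ is the specialisation of an $R$-valued function.

The Mellin transform of a new vector is the local $L$-factor times a monomial [Ca73]. So in a generic representation of conductor $\varpi_v^c$, the function $\mathbf 1_{\mathscr O_v^\times}$ is a combination of the translates of the new vector by $\mathbf a(\varpi_v^{-j})$, with $0\le j\le v(\mathfrak d_v)+2$. It is therefore fixed by $K_1(\varpi_v^{n_v})$ once $n_v\ge c+v(\mathfrak d_v)+2$. We choose $\mathfrak n$ so that this holds for $\sigma_v$ and $\pi_v^\vee$, for all $v\in S$ and all $z$.

### 3.2. Eisenstein series

Consider sections $f_s=\prod_v f_{v,s}$ satisfying
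$$f_s\left(\begin{pmatrix}a_1&*\\&a_2\end{pmatrix}g\right)=\mu(a_2)\,|a_1/a_2|^{s+1/2}f_s(g),$$
and write $\phi_v(x)=f_{v,s}(J\mathbf n(x))$. We take $f_{v,s}$ to be:

- for $v\notin\Sigma$, spherical with value $L(1+2s,\mu_v^{-1})$ at $1$;
- for $v\in S$, supported on $P(F_v)K_1(\varpi_v^{n_v})$ and equal to $g_v^{-1}$ on $K_1(\varpi_v^{n_v})$;
- for $v\mid p$, supported on the big cell, with $\phi_v\in C_c^\infty(F_v)$ defined by $\int\phi_v(x)\psi_v(-xy)dx=\mu_v^{-1}(y)\mathbf 1_{\mathscr O_v^\times}(y)$;
- for $v=\tau$, of weight $A_\tau+B_\tau$, with value $C_\tau=i^{k_0+1}2^{-B_\tau}(2\boldsymbol\pi)^{-A_\tau}\Gamma(A_\tau)$ at $1$.

Put $\mathcal E_s(g)=|D_F|^{1/2}\sum_{\gamma\in P(F)\backslash \mathrm G(F)}f_s(\gamma g)$.

**Lemma 3.1.** *The series $\mathcal E_s$ is regular at $s=0$, and $\mathcal E=\mathcal E_0$ is semicuspidal. Its Whittaker function vanishes at $\mathbf a(y)$ unless $y_\infty$ is totally positive, in which case*
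$$W_{\mathcal E}(\mathbf a(y))=|y|^{1/2}(-y_\infty)^{B}\,Q(Y)\,\mathbf e(y)\,\mathbf 1_{\mathscr O_p^\times}(y_p)\,c_2(y).\tag{3.2}$$
*Here $Q\in\mathbf Z[Y]$ has constant term $1$, and $c_2$ is the specialisation of a function $\mathbf A^{p\infty,\times}\to R$ independent of $z$ and $\iota$.*

*Proof.* For $\mathrm{Re}\,s\gg0$, the constant term is a multiple of $f_s(g)+\int f_s(J\mathbf n(x)g)dx$. It vanishes when $g_p\in P(F_p)$, since $f_{v,s}(1)=\int\phi_v=0$ for $v\mid p$.

The Whittaker function at $\mathbf a(y)$ is the product over all $v$ of
$$\mu_v(y)|y|^{1/2-s}\int\phi_v(x)\psi_v(-xy)\,dx.$$
These factors are entire in $s$, and almost all equal $1$. We evaluate them at $s=0$.

For $v\mid p$ we get $\mathbf 1_{\mathscr O_v^\times}(y)$. For $v\notin\Sigma$ we get $|y|^{1/2}\sum_{0\le j\le v(y)}\mu(\varpi_v)^j$.

For $v\in S$, we have $\phi_v(x)=g_v^{-1}\mu_v(x)|x|^{-1-2s}$ if $v(x)\le-n_v$, and $\phi_v(x)=0$ otherwise. By (2.3), the factor is
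$$|y|^{1/2}\sum_{j\le v(y)-n_v}\omega(\varpi_v)^{-j}\cdot g_v^{-1}\int_{v(x)=j}\eta_v(x)\psi_v(-x)\frac{dx}{|x|}.$$
The integrals lie in $g_v\mathbf Z[1/q_v]$ and vanish for $j\ll0$. So the sum comes from $R$.

For $v=\tau$, the Iwasawa decomposition gives
$$\phi_\tau(x)=C_\tau(x+i)^{-A_\tau}(x-i)^{B_\tau}(1+x^2)^{-s}.$$
Integration by parts continues the integral to $s=0$. There it is $0$ for $y<0$, and for $y>0$ it is $-2\boldsymbol\pi i$ times the residue at $x=-i$. By Leibniz's rule, the latter is
$$C_\tau\frac{(-2\boldsymbol\pi i)^{A_\tau}(-2i)^{B_\tau}}{\Gamma(A_\tau)}\,y^{A_\tau-1}e^{-2\boldsymbol\pi y}\sum_j j!\binom{A_\tau-1}{j}\binom{B_\tau}{j}(-Y_\tau)^j .$$
Since $A_\tau-B_\tau=k_0+1$, the constant in front is $(-1)^{B_\tau}$, and we obtain (3.2).

Finally, if $\mathcal E_s$ had a pole at $0$, its leading coefficient would have vanishing Fourier expansion on $P(\mathbf A)$. It would then be zero by strong approximation. ∎

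### 3.3. The family

Let $\Phi=\theta\,\mathcal E$. It has weight $\underline w$, tame level $\mathfrak n$ and central character $\omega_\pi$, and $\mathbf a(\mathscr O_p^\times)$ acts on it by $\alpha$. Hence $\Gamma$ acts on it by the character $\kappa$ of Lemma 2.3. It is semicuspidal, because both factors are and their archimedean Whittaker functions are supported on positive determinants.

Multiplying the Fourier expansions (3.1) and (3.2), we see that $\Phi$ is nearly holomorphic, with
$$c_\Phi(y)=\sum_\xi\alpha^\circ(\xi y_p)\,c_1(\xi y)\,c_2((1-\xi)y)\cdot(1-\xi^{-1})^B\,Q\!\left(\frac{Y}{1-\xi}\right).\tag{3.3}$$
The sum is over those $\xi\in F$ such that $\xi$ and $1-\xi$ are totally positive, $\xi y$ is integral, and $\xi y_p$ and $(1-\xi)y_p$ are units. It is a finite sum.

These coefficients are $p$-integral. So the $\overline{\mathbf Q}_p$-span $M$ of the forms $U_p^n\Phi$ is finite-dimensional, and by (2.2) the eigenvalues of $U_p$ on it are integral. Therefore $e^{\rm ord}=\lim U_p^{n!}$ exists on $M$, and it is the projection to the ordinary part. Put
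$$h=e^{\rm ord}\Phi.$$

**Proposition 3.2.** *The form $h$ belongs to $S^{\rm ord}_\kappa(\mathfrak n)$. There are elements $\mathbf c(y)\in R$, independent of $z$ and $\iota$, such that $c_h(y)=\mathbf c(y)(z)$.*

*Proof.* With the same range of summation as in (3.3), let
$$\mathbf s(y)=\sum_\xi\alpha^\circ(\xi y_p)\,c_1(\xi y)\,c_2((1-\xi)y)\ \in R.$$
If $y_p\in p^n\mathscr O_p$, then $\xi^{-1}$ and $(1-\xi)^{-1}$ lie in $p^n\mathscr O_p$. The last two factors in (3.3) are then congruent to $1$, so that
$$c_\Phi(y)\equiv\mathbf s(y)(z)\pmod{p^n}.$$

For $y_p\in\mathfrak d_p^{-1}$, let $\mathbf c(y)$ be any limit point of the sequence $\mathbf s(yp^{n!})$ in the compact ring $R$, where $p$ is viewed in $F_p^\times$. For other $y$, let $\mathbf c(y)=0$. Then (2.2) gives $c_h(y)=\mathbf c(y)(z)$.

In particular $c_h(y)$ does not involve $Y$. So $h$ is holomorphic, and it is cuspidal by Lemma 2.1. ∎

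**Corollary 3.3.** *There is a function $\mathbf L\in\mathscr K(\mathscr X)$, regular on $\mathscr X^{\rm cl}$, such that $\mathbf L(z)=c_{h_\pi}(1)$ for all $\iota$ and all $z\in\mathscr X^{\rm cl,wt}(\overline{\mathbf Q}_p)$.*

*Proof.* Take $z_0,t,\delta$ as in Lemma 2.3, and write $t$ as a polynomial over $R$ in the $T_v$ and $U_u$. By (2.2), $c_{t(z)h}(1)$ is the value at $z$ of a fixed finite $R$-linear combination of the $\mathbf c(y)$. Let $\mathbf L$ be this combination divided by $\delta$.

It has the required value wherever $\delta(z)\neq0$. By (2.4) it does not depend on $z_0$ or $t$, and $z_0$ was arbitrary. ∎

## 4. Zeta integrals

We now compute $\mathbf L(z)$. The symbol $\doteq$ denotes equality up to a factor in $\mathbf Q^\times$ that depends neither on $z$ nor on $\iota$.

### 4.1. Petersson product and Rankin–Selberg integral

Let $(\ ,\ )$ be the bilinear Petersson product on $\mathrm{PGL}_2(F)\backslash\mathrm{PGL}_2(\mathbf A)$. Let $\varphi\in\pi^\vee$ have $\bar\psi$-Whittaker function $\prod W_v^\vee$, and let $\varphi'\in\pi$ have $\psi$-Whittaker function $\prod W_v$. Assume that the factors outside $\Sigma$ are spherical with value $1$ at $1$.

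With our measures, the two standard unfolding formulas ([Ja72, §19] and [CST14, Proposition 2.1]) read
$$(\varphi,\theta\mathcal E_s)=|D_F|^{1/2}\,L^\Sigma(\tfrac12+s,\pi_E\otimes\chi)\prod_{v\in\Sigma}\Psi_v(s),\tag{4.1}$$
$$(\varphi,\varphi')=2|D_F|^{1/2}\,L^\Sigma(1,\pi,\mathrm{ad})\prod_{v\in\Sigma}\frac{\zeta_{F,v}(2)}{\zeta_{F,v}(1)}\langle W_v^\vee,W_v\rangle_v,\tag{4.2}$$
where
$$\Psi_v(s)=\int_{N(F_v)\backslash\mathrm{PGL}_2(F_v)}W_v^\vee\,W_{\theta,v}\,f_{v,s}\,dg.$$
The $L$-function in (4.1) is entire. Indeed, by (1.2), $\pi_E\otimes\chi$ is either cuspidal or a sum of two characters that are nontrivial on the archimedean unit circles.

Let $\varphi_r\in\pi^\vee$ be the form for which $W_v^\vee$ is:

- for $v\in S$, the vector with Kirillov function $\mathbf 1_{\mathscr O_v^\times}$;
- for $v=\tau$, the vector of weight $-w_\tau$ with Kirillov function $y^{(w_\tau-w_0)/2}e^{-2\boldsymbol\pi y}\mathbf 1_{y>0}$;
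- for $v\mid p$, the vector $W^\vee_{v,r}$ defined by
$$W_{v,r}^\vee(\mathbf a(y)J)=\nu(y)\mathbf 1_{\mathscr O_v}(p^ry),\qquad \nu=\alpha_v\omega_{\pi,v}^{-1}|\cdot|.$$

The last vector exists because $\pi_v^\vee=\pi_v\otimes\omega_{\pi,v}^{-1}$ contains the twist of $W_v^\circ$. It is proportional to $\mathbf a(p^{-r})W^\vee_{v,0}$, so any given compact subset of $N(F_v)$ fixes it for large $r$.

For $W$ in $\pi_v$ and large $r$, the invariance of the pairing under $J$ gives
$$\langle W_{v,r}^\vee,W\rangle_v=\int W(\mathbf a(y)J)\nu(y)\,d^\times y=:\ell_v(W).\tag{4.3}$$
It follows that $\ell_v$ is $N(F_v)$-invariant. A change of variables shows that $\ell_v(\mathbf a(u)W)=\alpha_v(u)|u|\ell_v(W)$.

### 4.2. Evaluation of the local integrals

Let $W_\tau^\circ$ be the holomorphic vector of $\pi_\tau$, with Kirillov function $y^{m_\tau+1}e^{-2\boldsymbol\pi y}\mathbf 1_{y>0}$.

**Lemma 4.1.** *For large $r$, the following hold.*

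1. *If $v\in S$, then $\Psi_v(0)\doteq g_v^{-1}$.*
2. *If $v\mid p$, then $\ell_v(W_v^\circ)\ne0$ and*
$$\frac{\Psi_v(0)}{\ell_v(W_v^\circ)}\doteq g_v^{-1}\frac{\gamma_v^{\rm ad}}{\gamma_v(\chi)}.$$
3. *If $v=\tau$ is real, then*
$$\frac{\Psi_\tau(0)}{\langle W_\tau^\vee,W_\tau^\circ\rangle_\tau}=\frac{i^{k_0+1}L(\frac12,\pi_{E,\tau}\otimes\chi_\tau)}{\boldsymbol\pi\,L(1,\pi_\tau,\mathrm{ad})}.$$

*Proof.* (1) The integrand is invariant under $K_1(\varpi_v^{n_v})$ and supported on $P(F_v)K_1(\varpi_v^{n_v})$. Its value at $\mathbf a(y)$ is $g_v^{-1}\mathbf 1_{\mathscr O_v^\times}(y)$. So the integral is $g_v^{-1}$ times a fixed rational volume.

(2) We integrate over the elements $\mathbf a(y)J\mathbf n(x)$, for which $dg\doteq|y|^{-1}d^\times y\,dx$. For large $r$, the vector $W_{v,r}^\vee$ is fixed by $\mathbf n(x)$ for all $x$ in the support of $\phi_v$. Hence, for large $r$,
$$\Psi_v(s)\doteq\int W'(\mathbf a(y)J)\,\nu(y)|y|^{s-\frac12}d^\times y,\qquad W'=\int\phi_v(x)\,\mathbf n(x)W_{\theta,v}\,dx.$$
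The Kirillov function of $W'$ is $\alpha_v(y)\mu_v^{-1}(-y)\mathbf 1_{\mathscr O_v^\times}(y)$, and $\omega_{\sigma,v}\nu=\alpha_v\mu_v^{-1}$ on units. So (2.1) gives
$$\Psi_v(s)\doteq\mu_v(-1)\,\gamma(s,\sigma_v\otimes\nu,\psi_v)^{-1}.$$
The representation $\sigma_v\otimes\nu$ is induced from $\chi_v\cdot(\alpha_v|\cdot|)\circ N_{E/F}$. Inductivity of $\varepsilon$-factors in degree zero contributes a rational multiple of $g_v$, and replacing $\psi$ by $\bar\psi$ contributes $\chi_v(-1)$. Thus
$$\Psi_v(0)\doteq\mu_v(-1)\chi_v(-1)\,g_v^{-1}\gamma_v(\chi)^{-1}\doteq\omega_{\pi,v}(-1)\,g_v^{-1}\gamma_v(\chi)^{-1}.$$

Next apply (2.1) to $W_v^\circ$ and $\nu$, at $\frac12+s$. The integral on the right is $\int_{\mathfrak d_v^{-1}}|y|^{-s}d^\times y=|\mathfrak d_v|^{s}\zeta_{F,v}(-s)$, and
$$\gamma(\tfrac12+s,\pi_v\otimes\nu,\psi_v)\doteq\gamma(\alpha_v^2\omega_{\pi,v}^{-1}|\cdot|^{2+s},\psi_v)\cdot|\mathfrak d_v|^s\frac{\zeta_{F,v}(-s)}{\zeta_{F,v}(1+s)}.$$
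The factors $\zeta_{F,v}(-s)$ cancel. At $s=0$ we find $\ell_v(W_v^\circ)\doteq\omega_{\pi,v}(-1)/\gamma_v^{\rm ad}$, which proves (2).

(3) We drop the subscript $\tau$ from the weights. With $\Gamma_{\mathbf C}(s)=2(2\boldsymbol\pi)^{-s}\Gamma(s)$,
$$\Psi_\tau(0)=C_\tau\int_0^\infty y^{A+|l|}e^{-4\boldsymbol\pi y}d^\times y=i^{k_0+1}2^{-w-1}\Gamma_{\mathbf C}(A)\Gamma_{\mathbf C}(A+|l|),$$
$$\langle W_\tau^\vee,W_\tau^\circ\rangle_\tau=\int_0^\infty y^we^{-4\boldsymbol\pi y}d^\times y=2^{-w-1}\Gamma_{\mathbf C}(w).$$
The two $L$-factors in the statement are $\Gamma_{\mathbf C}(A)\Gamma_{\mathbf C}(A+|l|)$ and $\boldsymbol\pi^{-1}\Gamma_{\mathbf C}(w)$. ∎

### 4.3. The $p$-adic $L$-function

**Proposition 4.2.** *For all $z\in\mathscr X^{\rm cl,wt}(\overline{\mathbf Q}_p)$,*
$$\mathbf L(z)\doteq i^{k_0d}\prod_{v\mid p}\frac{\gamma_v^{\rm ad}}{\gamma_v(\chi)}\cdot\frac{\zeta_F(2)}{\boldsymbol\pi^dL(1,\eta)}\cdot\frac{L^{Sp}(\frac12,\pi_E\otimes\chi)}{L^{Sp}(1,\pi,\mathrm{ad})}.$$

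*Proof.* For $h'\in M$, the functional $(\,\cdot\,,h')$ on $\pi^\vee$ is represented by a unique vector $h'_\pi\in\pi$, and $h'\mapsto h'_\pi$ commutes with $U_p$. By (4.2) and (4.3), $(\varphi_r,h')$ has a constant value $\ell(h')$ for large $r$. The transformation properties of the $\ell_v$ give $\ell\circ U_p=\alpha^\circ(p)\ell$. Since $\alpha^\circ(p)$ is a unit,
$$\ell(\Phi)=\ell(e^{\rm ord}\Phi)=\ell(h).$$

The Whittaker function of $h_\pi$ is $W_S\prod_{v\notin S}W_v^\circ$, where $W_v^\circ$ is the normalised spherical vector for $v\notin\Sigma$, and $W_S$ is fixed by $\mathbf a(\mathscr O_S^\times)$. By our choice of $W_v^\vee$ for $v\in S$,
$$\langle W_S^\vee,W_S\rangle=W_S(1)=c_{h_\pi}(1)=\mathbf L(z).$$

Now evaluate $\ell(\Phi)$ by (4.1) and $\ell(h)$ by (4.2). Using Lemma 4.1 and $\zeta_{F,\tau}(2)/\zeta_{F,\tau}(1)=\boldsymbol\pi^{-1}$, we obtain the asserted formula with $i^d\prod_vg_v^{-1}$ in place of $\zeta_F(2)/\boldsymbol\pi^dL(1,\eta)$.

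It remains to compare these two constants. The functional equations give
$$\zeta_F(-1)=|D_F|^{3/2}\zeta_F(2),\qquad L(0,\eta)=\pm\, i^d\,|D_F|^{-1/2}\prod_vg_v\cdot L(1,\eta).$$
The numbers $\boldsymbol\pi^{-d}\zeta_F(-1)$ and $L(0,\eta)$ are nonzero, and they are rational by the Siegel–Klingen theorem [Si70]. As $g_v^2\in\mathbf Q^\times$, the two constants agree up to $\mathbf Q^\times$. ∎

*Proof of Theorem A.* Uniqueness follows from (2.4). Define
$$\mathscr L_p(\mathscr V)=C\cdot\mathbf L\cdot\prod_{v\in S}\frac{P_v^{\rm ad}}{P_v}\ \in\mathscr K(\mathscr X),$$
with $C\in\mathbf Q^\times$ to be chosen.

At a classical point, $\pi_{E,v}\otimes\chi_v$ is the twist of a unitary generic representation by $|\cdot|_E^{k_0/2}$. Its $L$-factor is therefore finite at $\frac12$ if $k_0\ge0$, and then $P_v(z)\ne0$. So $\mathscr L_p(\mathscr V)$ is regular at all classical points with $k_0\ge0$. By Proposition 4.2, for a suitable $C$ it satisfies (1.3) at those among them that lie in $\mathscr X^{\rm cl,wt}$.

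To treat $k_0<0$, repeat the construction over the same ring $R$, replacing $\chi$ by
$$\chi^*=\chi^{-1}\cdot(\omega_\pi^{-1}\circ N_{E/F}).$$
This replaces $(\omega,k_0,l)$ by $(\omega^{-1},-k_0,-l)$, so it preserves (1.2) and (2.3). We obtain a function $\mathscr L_p^*$, which is regular and satisfies (1.3) for $(\pi,\chi^*)$ at the relevant points with $k_0\le0$.

The contragredient of $\pi_E\otimes\chi$ is $\pi_E\otimes\chi^*$. We write down the functional equation relating their $L$-functions, with respect to $\bar\psi\circ\mathrm{Tr}$. At each archimedean place the $\varepsilon$-factor is $(-1)^{w_\tau-1}$, by (1.2). At $v\mid p$ the gamma factor is $\doteq\chi_v(-1)\gamma_v(\chi)/\gamma_v(\chi^*)$, because $\gamma(\beta)\gamma(\beta^{-1}|\cdot|)\doteq\beta(-1)$. Therefore
$$\frac{L^p(\frac12,\pi_E\otimes\chi)}{\prod_{v\mid p}\gamma_v(\chi)}\doteq(-1)^{w_0d}\chi_p(-1)\,\varepsilon_S(z)\,\frac{L^p(\frac12,\pi_E\otimes\chi^*)}{\prod_{v\mid p}\gamma_v(\chi^*)},$$
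where $\varepsilon_S$ is the product over $S$ of the functions in Lemma 2.2(3).

We have $i^{k_0d}=(-1)^{k_0d}i^{-k_0d}$, and the sign $(-1)^{(k_0+w_0)d}\chi_p(-1)=\chi_S(-1)$ is constant on $\mathscr X$. So there is a $C'\in\mathbf Q^\times$ such that, on all of $\mathscr X^{\rm cl,wt}$,
$$e_{p\infty}(V_{(\pi,\chi)})\mathscr L(V_{(\pi,\chi)},0)=C'\varepsilon_S(z)\,e_{p\infty}(V_{(\pi,\chi^*)})\mathscr L(V_{(\pi,\chi^*)},0).\tag{4.4}$$

Applying this on the dense set (2.4), we get $\mathscr L_p(\mathscr V)=C'\varepsilon_S\mathscr L_p^*$ on $\mathscr X_{\overline{\mathbf Q}_p}$. Hence $\mathscr L_p(\mathscr V)$ is also regular at the classical points with $k_0<0$, and (4.4) gives (1.3) at those in $\mathscr X^{\rm cl,wt}$. ∎

**Remark 4.3.** We justify the last claim of Remark 1.1. The component $\mathfrak C$ is stable under twisting by characters that are trivial on torsion. So $\mathscr X$ has a classical point $z$ with $\underline w=(3,5)$ and $\underline l=0$. The right side of (1.3) is nonzero there, by §2.2 and the absolute convergence of the Euler product.

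Suppose that $d$ is odd and that some function satisfied (1.3) with the extra sign $(-1)^{k_0d}$. By (2.4) it would equal $\mathscr L_p(\mathscr V)$, which is absurd at $z$.

Using self-dual measures multiplies (1.1) by $|D_F/D_E|_p^{1/2}$. If this number is rational, for instance if $p\nmid D_E$, the theorem is unchanged. Otherwise one must adjoin $\sqrt p$ to the coefficients and fix its complex image, because no element of $\mathbf Q_p(z)$ is sent to $+\sqrt p$ by every embedding.
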